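\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\LARGE\bf K\"ahler metrics of positive mean curvature\\[2mm] in prescribed classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\bf Abstract.} Fix a K\"ahler class and a Gauduchon class on a compact K\"ahler manifold of dimension at least three. We prove that the minimal slope of the tangent bundle is positive if and only if some K\"ahler metric in the first class has positive mean curvature with respect to some Gauduchon metric in the second. The proof combines an extension theorem for uniformly RC-positive K\"ahler metrics with a construction of K\"ahler metrics that are positively curved along curves of arbitrary genus.

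\medskip
{\bf AMS Mathematics Subject Classification.} 53C55, 32Q10, 14M22

{\bf Keywords and phrases.} Mean curvature, K\"ahler metric, Gauduchon class, rational connectedness

\section{Introduction}

The minimal slope of a holomorphic vector bundle decides whether it has a Hermitian metric of positive mean curvature. For a tangent bundle one would like this metric to be K\"ahler. The known constructions rely on conformal changes, which destroy the K\"ahler condition. In this paper we determine the cohomology classes for which K\"ahler metrics suffice.

\begin{defn}
A Hermitian metric $H$ on a holomorphic vector bundle has positive $\omega$-mean curvature if $\sqrt{-1}\Lambda_\omega F_H>0$. It is uniformly RC-positive {\rm(\cite{Ya})} if at each point there is a tangent vector $v$ with $F_H(v,\bar v)>0$.
\end{defn}

Let $M$ be a connected compact complex manifold of dimension $n$, and put $T=T^{1,0}M$. A \emph{Gauduchon class} is the Aeppli class $\gamma=[\omega^{n-1}]$ of a Hermitian metric with $\p\bar\p\omega^{n-1}=0$. We write $\mu_L(T,\gamma)$ for the least slope of a torsion-free quotient of $T$.

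Li, Zhang and Zhang \cite[Theorems 1.4 and 1.7]{LZZ} proved that $\mu_L(T,[\omega^{n-1}])>0$ if and only if $T$ has a Hermitian metric of positive $\omega$-mean curvature. They also proved that a compact K\"ahler manifold has such a pair of metrics exactly when it is projective and rationally connected; the necessity of rational connectedness is due to Yang. Qing, Sun and Zhou \cite{QSZ} recently constructed uniformly RC-positive Hermitian metrics on these manifolds. For rational surfaces, S.~Zhang \cite{Zh} found K\"ahler metrics of positive holomorphic sectional curvature. Our main result is the following.

\begin{thm}\label{main}
Let $M$ be a compact K\"ahler manifold of dimension $n\geq3$, $\alpha$ a K\"ahler class and $\gamma$ a Gauduchon class. The following are equivalent:
\begin{enumerate}
\item $\mu_L(T,\gamma)>0$;
\item there are a K\"ahler metric $g\in\alpha$ and a Gauduchon metric $\omega$ with $[\omega^{n-1}]=\gamma$ such that $\sqrt{-1}\Lambda_\omega F_g>0$.
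\end{enumerate}
Moreover, one uniformly RC-positive metric $g\in\alpha$ serves for all $\gamma$ in any given compact set of Gauduchon classes satisfying {\rm(1)}. For this $g$, the form $d\omega^{n-1}$ can be made arbitrarily small in any fixed $C^k$ norm.
\end{thm}

Having a K\"ahler metric of positive mean curvature gives no control of the class of $\omega$. We obtain that control from two further theorems.

\begin{thm}\label{ext}
Let $(M,g_0)$ be a projective K\"ahler manifold of dimension $n\geq3$. Let $Z\subset M$ be a closed set such that $M\setminus Z$ is connected and contains a smooth rational curve with ample normal bundle. If $g_0$ has positive bisectional curvature at the points of $Z$, then $[g_0]$ contains a uniformly RC-positive K\"ahler metric equal to $g_0$ near $Z$.
\end{thm}

\begin{thm}\label{curves}
Let $M$ and $\alpha$ be as in Theorem \ref{main}, and let $\mathcal K\neq\emptyset$ be a compact set of Gauduchon classes with $\mu_L>0$. There are finitely many disjoint smooth curves $B_j\subset M$, with $T|_{B_j}$ globally generated, such that
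\begin{enumerate}
\item $\mathcal K$ lies in the interior of the cone generated by the $[B_j]$;
\item some K\"ahler metric in $\alpha$ has positive bisectional curvature at every point of $\bigcup B_j$.
\end{enumerate}
\end{thm}

\begin{rem}
One cannot require $\omega=g$, since that forces $M$ to be Fano. We do not settle whether $\omega$ can be exactly balanced, or whether $\omega$ itself can be prescribed. Our proof does not cover surfaces.
\end{rem}

The proof of Theorem \ref{ext} uses oscillating perturbations in the manner of Nash, local flexibility in the manner of Gromov (see \cite{BH}), the Calabi ansatz and K\"ahler reduction (compare \cite{Zh}).

Sections 2 and 3 contain local tools. In Section 4 we confine the failure of positivity to finitely many standard singular points. In Section 5 we remove these points by joining them to a rational curve. Section 6 proves Theorems \ref{curves} and \ref{main}.

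\section{Preliminaries}

We write $dd^c=\sqrt{-1}\p\bar\p$ and identify real $(1,1)$-forms with Hermitian forms. Let $E=T$, or $E=\ker dz$ for a holomorphic function $z$ without critical points. For a closed form or a potential that is positive on $E$, put $R(v,x)=\langle F(v,\bar v)x,x\rangle$, where $F$ is the curvature of $E$. We call $v\in T$ a \emph{positive direction} if $R(v,x)>0$ for all $0\neq x\in E$. The form or potential is \emph{$E$-good} if every point has a positive direction, and \emph{good} if it is $T$-good.

Let $G$ be the Gram matrix of a holomorphic frame of $E$ along a holomorphic disc with parameter $\lambda$ and tangent vector $v$. Then
\begin{equation}\label{gram}
R(v,\cdot)=-G_{\lambda\bar\lambda}+G_\lambda G^{-1}G_{\bar\lambda}\geq-G_{\lambda\bar\lambda}.
\end{equation}
On compact sets, goodness is $C^4$-open in the potential. So a good potential can be joined by a cutoff to any potential sufficiently close to it on a compact collar. We call this \emph{patching}.

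Formula \eqref{gram} also gives the following \emph{comparison}. Suppose that $G_0(0)=I$, $|\p G_0(0)|\leq L$, and $G_0$ has curvature at least $m$, where $0<m\leq1\leq L$. If the $2$-jet of $G-G_0$ is at most $c_nm/L^2$, then $G$ is positive and positively curved. For a potential $\phi_0(z)+\Psi$ we take $G_0=dd^c\phi_0\oplus dd^c\Psi|_E$. Throughout, $\phi_0$ denotes the potential of a positively curved metric in one variable.

\begin{lem}\label{thin}
If $\Psi$ is $\ker dz$-good on a compact set and $\Psi_\ep\to\Psi$ in $C^4$, then $\phi_0(z)+\ep\Psi_\ep$ is good there for small $\ep>0$.
\end{lem}
\begin{proof}
Choose a positive direction with $dz(v)\neq0$. Multiply the frame of $E$ by $\ep^{-1/2}$ and use the comparison.
\end{proof}

\begin{lem}\label{well}
Let $g$ be K\"ahler, and let $Y$ be a point, or a smooth curve in a projective manifold. Let $\psi$ be bounded near $Y$, and smooth with $g+dd^c\psi>0$ off $Y$. Then $g$ can be changed, by a potential supported arbitrarily near $Y$, so that it equals $g+dd^c\psi$ near $Y$ and remains K\"ahler elsewhere.
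\end{lem}
\begin{proof}
Take a regularized maximum of $\psi-L$ and $\ep\beta\log\sum|s_j|^2$. Here the $s_j$ define $Y$, $\beta$ is a cutoff, $\ep$ is small and $L$ is large.
\end{proof}

\begin{lem}\label{arc}
Let $g$ be good, $I$ an embedded arc, and $d$ the distance to $I$. Let $\psi_s=O(d^3)$, $0\leq s\leq1$, be a smooth path of functions vanishing near the ends of $I$, with $\psi_0=0$. Suppose that each $g+dd^c\psi_s$ is good at the points of $I$. Then there is a function $\psi$, supported arbitrarily near $I$ and equal to $\psi_1$ near $I$, such that $g+dd^c\psi$ is good.
\end{lem}
\begin{proof}
We first describe an elementary move. Suppose that $\p/\p u_1$ is a positive direction along a short subarc $J$, and that $u'=(u_2,\dots,u_n)$ embeds $J$ as an arc $J'$. Let $d'$ be the distance to $J'$, and let $h(u')=O(d'^3)$ vanish near the ends. Choose a cutoff $\beta_1$, equal to $1$ near $J$ and supported where $\p/\p u_1$ is positive. The Hessian of $h\beta_1\beta(d'/\rho)$ and its $u_1,\bar u_1$ derivatives are $O(\rho)$. By \eqref{gram}, adding this function preserves goodness for small $\rho$.

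At a point of $I$, consider the real conormal covectors that annihilate a positive complex direction not tangent to $I$. They contain a nonempty open subset of the conormal space. Hence their cubes and fourth powers span the cubic and quartic polynomials on the normal space.

Subdivide $[0,1]$ finely. By compactness and a partition of unity, each increment of $\psi_s$ is, modulo $O(d^5)$, a sum of boundedly many functions $h$ as above with small $4$-jets along $I$. The chosen directions thus stay positive along $I$ while we perform these moves in turn. The final error is $O(d^5)$, and its product with $\beta(d/\rho)$ tends to zero in $C^4$.
\end{proof}

\section{Conical points}

Give the coordinates $u_i$ of $\C^n$ positive integer weights $b_i$. Put $\xi=\sum b_iu_i\p_i$, and assume that $E$ is invariant under $\xi$. A \emph{radius} is a smooth real function $t$ on $\C^n\setminus0$ with $\xi t=1$. A \emph{cone potential of degree $a>0$} is a smooth real function $P$ there, with $\xi P=aP$ and $dd^cP>0$ on $E$.

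A function $\mathfrak e$ is \emph{negligible} if $D\xi^j\bar\xi^l\mathfrak e=O(|t|^{-1-j-l})$ as $t\to-\infty$, for every invariant differential operator $D$. The origin is \emph{conical of degree $a$} for a potential of the form
\[
|t|^c(P+e^{at}\mathfrak e),\qquad c>0,\quad \mathfrak e\text{ negligible}.
\]
This notion does not depend on the radius.

\begin{lem}\label{slow}
Near a conical point, $\xi$ is a positive direction. Let $P_s=e^{a(s)t}p_s$ be a smooth path of cone potentials with $P_0=P$ and $a'\geq0$. Then the potential can be changed arbitrarily near the origin, keeping $\xi$ positive, so that it becomes a positive multiple of $|t|^cP_1$ near the origin.
\end{lem}
\begin{proof}
Let $\theta$ increase from $0$ to $1$ on $[1,2]$. Put
\begin{equation}\label{path}
s=\theta(L^{-1}\log|t|),\qquad k'(t)=a(s)+c/t.
\end{equation}
Then $-k''\geq c/t^2$ and $s^{(j)}=O(L^{-1}|t|^{-j})$. In an invariant frame, the Gram matrix of $e^{k}p_s$ is $e^k\mathcal G$, where $\mathcal G$ is uniformly positive and depends smoothly on $s,s',s'',k',k''$. Along an orbit, $\mathcal G'=O(|t|^{-1}L^{-1})$ and $\mathcal G''=O(t^{-2}L^{-1})$ for $|t|\geq L$. A negligible error contributes $O(|t|^{-3})$ to the normalized curvature. That curvature is therefore $-k''+O(t^{-2}L^{-1})>0$. Now cut off $\mathfrak e$ by a function of the form $1-s$, which keeps it uniformly negligible, and use $e^kp_s$ further in.
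\end{proof}

If $E=T$, then $P>0$ and $dd^c\log P$ is semipositive with kernel $\C\xi$. Thus positive powers of $P$ are cone potentials, and any two cone potentials are joined by $P_0^{1-s}P_1^s$.

For $t=a^{-1}\log P$, the Gram matrix of $\chi(t)$ along an orbit is $\chi''\oplus\chi'I$ in a suitable frame. So $\chi(t)$ is good if $\chi'$ and $\chi''$ are positive and their logarithms have negative second derivative. We then call $\chi$ a \emph{good profile}.

\begin{lem}\label{insert}
Let $E=T$, and let the origin be conical of degree $a$. Let $t$ be the radius associated with any cone potential. Suppose that a model potential on $\{t\leq t_1\}$ equals a good profile $\chi_1(t)$ near $t_1$, with $(\log\chi_1'')'(t_1)>a$. Then an arbitrarily small neighborhood of the origin can be replaced by a rescaled copy of the model, surrounded by a good region.
\end{lem}
\begin{proof}
By Lemma \ref{slow} we may assume that the potential is $\chi_0=|t|^ce^{at}$. For $t\ll0$, $\log\chi_0''$ is strictly concave with slope less than $a$. Translate the graph of $\log\chi_1''$ so that it crosses this graph far to the left. Smooth their minimum to a function $\ell$ with $\ell''<0$.

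Integrate $\chi''=e^\ell$, starting from the model. Since $(\chi''-\ell'\chi')'=-\ell''\chi'>0$, the profile remains good. To the right of the crossing, $\chi'-\chi_0'$ is a constant, which tends to zero as the crossing moves left. Patch with $\chi_0$ on a fixed shell.
\end{proof}

\begin{lem}\label{cap}
If $E=T$, a conical point of degree less than $1/2$ can be replaced, arbitrarily near that point, by a smooth good metric.
\end{lem}
\begin{proof}
Put $c_i=2b_i-1$ and
\[
\varphi_\ep(u)=\min_{\tau}\Big(\sum e^{-c_i\tau}|u_i|^2+e^\tau-\ep\tau\Big).
\]
This is smooth for $\ep>0$. For $\ep=0$ it is a cone potential $P$ of degree $1/2$. The minimizer $\tau(u)$ satisfies
\begin{equation}\label{crit}
\sum c_ie^{-(1+c_i)\tau}|u_i|^2+\ep e^{-\tau}=1.
\end{equation}
With $e^\tau=|\zeta|^2$, the minimized expression is a flat potential in the variables $u_i\zeta^{-c_i},\zeta$, and $dd^c\varphi_\ep$ is the quotient metric. Hence a covector $\vartheta$ has squared norm
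\begin{equation}\label{dual}
\sum e^{c_i\tau}|\vartheta_i|^2+e^{-\tau}\Big|\sum c_iu_i\vartheta_i\Big|^2.
\end{equation}

If $N(u,\log|\zeta|^2)$ is plurisubharmonic, then $dd^cN(u,\tau(u))\geq N_\tau dd^c\tau$. Applied to \eqref{crit}, this shows that $\tau$ is plurisubharmonic. The $\tau$-derivative of \eqref{dual} is nonnegative by Cauchy--Schwarz and \eqref{crit}. So \eqref{dual} is plurisubharmonic in $(u,\vartheta)$, and $\varphi_\ep$ has nonnegative bisectional curvature.

Near the origin, $\varphi_\ep$ and $|\p\varphi_\ep|$ are small, uniformly for small $\ep$. Thus $\varphi_\ep-\varphi_\ep^2/2$ is a K\"ahler potential there. In normal coordinates for $\varphi_\ep$, its Gram matrix satisfies
\[
-G_{v\bar v}(x)=(1-\varphi_\ep)R(v,x)+|v|^2|x|^2+|\langle v,x\rangle|^2+|\nabla\p\varphi_\ep(v,x)|^2>0.
\]
For small $\ep$, patch it with $P-P^2/2$ on a shell. This is a good profile whose slope is close to $1/2$, so Lemma \ref{insert} applies.
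\end{proof}

\section{Reduction to finitely many singular points}

On $\C\times\C^{n-1}$ consider
\begin{equation}\label{source}
\Psi=C|t|^ce^{\delta t}|w|^2,\qquad t=\log(|w|^2+|z|^{10}),\qquad C,c,\delta>0.
\end{equation}
It is conical for $E=\ker dz$ and the weights $(1,5,\dots,5)$. A \emph{source} is a point where a metric has potential $\phi_0(z)+\Psi$ with $\delta\leq\delta_0$. The constant $\delta_0(n)>0$ is fixed in Section 5.

The potentials $\phi_0+\ep\Psi$, $0<\ep\leq1$, are good on a common punctured neighborhood of the origin. Indeed, put $\varrho=e^{t/10}$ and perturb $\xi$ by $\varrho|t|^{-3}\p_z$, with a phase that increases $|dz(\xi)|$. The curvature of $E$ remains at least $c'/t^2$. That of $\phi_0$ is at least $c'\varrho^2t^{-6}$. The error in the comparison is $O(|w|/\varrho)=O(\varrho^4)$.

\begin{prop}\label{pattern}
Let $g$ be a smooth closed real $(1,1)$-form, positive on $E$, on a possibly noncompact manifold. Let $\sigma$ be a holomorphic vector field on an open set $U$. Assume that $\sigma$ is a positive direction, and that $R(v,\sigma)>0$ for all $v\neq0$ wherever $\sigma\in E$. Assume also that all directions are positive outside $U\cup K$, where $K$ is compact.

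Then a compactly supported change of potential makes $g$ smooth and $E$-good outside finitely many points. If $E=T$, these are conical with weights $1$ and degree $1+\delta$. If $E=\ker dz$, they have potentials \eqref{source}, after an affine change of $z$. The number $\delta$ can be arbitrarily small.
\end{prop}
\begin{proof}
\emph{Step 1: phases.} Enlarge $K$ slightly and take a compact neighborhood $K_1$ of it. Cover by small balls in $U$ the points of $K_1\setminus\operatorname{int}K$ at which some direction is not positive. On each ball choose $3n$ holomorphic functions annihilated by $\sigma$, called phases of the first kind. Cover $K$ by small balls in $\operatorname{int}K_1$, and on each choose $3n$ phases of the second kind.

We can arrange that any collection of at most $n$ phases has independent differentials on their common domain, unless it consists of $n$ phases of the first kind. To see this, use covers of bounded multiplicity. Choose the unit covectors at the centers successively, first kind first, at a fixed distance from the boundedly many proper subspaces to be avoided. Extend them linearly in finitely many fixed charts, straightening $\sigma$ for the first kind, and take the radius small.

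For a phase $w_j$ put $B_j(v,x)=|dw_j(v)|^2|dw_j(x)|^2$. After omitting any $n$ phases from one ball, the sum of the remaining $B_j$ is positive for the second kind. For the first kind it vanishes only if $v$ or $x$ is proportional to $\sigma$. Thus there are smooth $a_j\geq0$, supported in the balls, such that
\begin{equation}\label{reserve}
R+\sum_{j\notin J}a_jB_j>0\quad\text{on }K_1,\text{ for }v,x\neq0\text{ and }|J|\leq n.
\end{equation}

\emph{Step 2: oscillation.} Let $\ell\to0$ and $r=\ell^N$, with $N$ large. Let $\rho$ be the distance to $0$ on $\C/\mathbb Z[\sqrt{-1}]$, with $\rho^2$ smoothed away from $0$. Solve
\[
-\Upsilon_{y\bar yy\bar y}=1+|\log r|^{-1}(\rho^2+r^2)^{-1}-m_r,
\]
where $m_r$ is a rescaled bump of bounded mass in $\{\rho<r\}$. Convolution with the Green function gives $|\nabla^k\Upsilon|\leq C|\log r|$ for $k\leq2$, and $|\nabla^k\Upsilon|\leq C(\rho+r)^{2-k}$ for $k=3,4$. Add to the potential
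\[
\sum a_j\ell^4\Upsilon(w_j/\ell+y_j),
\]
and put $\rho_j=\rho(w_j/\ell+y_j)$. Call $j$ \emph{active} where $\rho_j<r$.

Use a frame that is normal for $g$ at the point. For unit $v,x$, the terms of $G_{v\bar v}(x)$ involving $\nabla^3\Upsilon$ are
\[
O\big(\ell\sqrt{a_jB_j}/(\rho_j+r)\big),
\]
since $|\nabla a_j|^2\leq Ca_j$. For inactive $j$, the second summand in the equation for $\Upsilon$ absorbs them, up to $O(\ell^2|\log r|)$. Terms with fewer derivatives have that size too. Consequently, if $dw_j(v)=0$ for all active $j$, then
\begin{equation}\label{osc}
-G_{v\bar v}(x)\geq R(v,x)+\sum_{j\text{ inactive}}a_jB_j(v,x)-o(1).
\end{equation}
Outside $K_1$, the direction $\sigma$ therefore remains positive on the support of the change.

Put $\varrho=\ell^{n+1}$. Choose the shifts $y_j$ so that no $n+1$ phases, and no $n$ phases of the first kind, have $\rho_j<\varrho$ simultaneously. In the first case, failure forces the set where all $\rho_j<2\varrho$ to have volume at least $c(\ell\varrho)^{2n}$. Its average volume over the shifts is $O(\varrho^{2n+2})$, so failure has probability $O(\ell^2)$. The second case is the same argument in a local leaf space of $\sigma$.

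By \eqref{reserve} and \eqref{osc}, goodness can now fail only within $C\ell r$ of a point where $n$ independent phases meet the lattice. These points lie in $\operatorname{int}K_1$. The balls of radius $c\ell\varrho$ about them are disjoint and contain no other active phases.

\emph{Step 3: crossings.} At such a point rescale by $\ell r$, and use the centered phases as coordinates $u_j$. The ball has radius $R_0\asymp\varrho/r$, and active indices have $|u_j|<1$. Put $\eta=\ell^2$. Also choose rescaled coordinates $(z,w)$ in which $G=I+\eta G_1$, with $G_1(0)=0$ and $G_1$ bounded in $C^2$ on bounded sets. If $E=T$, omit $z$.

Fix a small $\mu>0$. Choose a concave $\kappa$ with $|\kappa''|\leq\mu^2$, $\kappa(x)=x$ for $x\geq0$, and $\kappa'=5$ for $x\leq x_1$. Set
\[
t=\log\big(|w|^2+e^{\kappa(\log|z|^2)}\big),
\]
or $t=\log|w|^2$ if $E=T$. Choose $h_0$ with $h_0''>0$ and $|h_0'''|,|h_0''''|\leq2\mu h_0''$, such that $h_0=e^{-\mu t}$ for $t\geq\kappa(x_1)$ and $h_0''=c'/t^2$ for $t\ll0$. Put $h=Lh_0$ and add
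\[
|w|^2(e^{-\eta h(t)}-1),
\]
cut off at $|u|\asymp R_0$.

The $E$-Hessian of $|w|^2e^{-\eta h}$ is $e^{-\eta h}\mathcal G$, where
\[
\mathcal G=I+\eta h'A_1+(\eta h''-\eta^2h'^2)A_2
\]
and the $A_i$ are polynomials in $e^{-t}w\otimes\bar w$. Use the disc $\lambda\mapsto(e^{\lambda/\kappa'}z,e^\lambda w)$. At its center $t_\lambda=1$ and $(A_i)_\lambda=0$, while $t_{\lambda\bar\lambda}$ and $(A_i)_{\lambda\bar\lambda}$ are $O(|\kappa''|)$. Since $|h'\kappa''|\leq\mu h''$, the normalized curvature of $e^{-\eta h}\mathcal G$ is at least $\eta h''/2$.

For $|u|\geq C_1$, the same lower bound holds for minus the Laplacian of this matrix along the disc. All its second derivatives there are $O(\eta h/|u|^2)$. Take $v=u$ with the active coordinates replaced by zero. If $C_1$ is large, depending on $\mu$, the new term contributes nonnegatively to \eqref{osc}. The cutoff costs $O(\eta LR_0^{-2-2\mu})$. For large $N$, this is smaller than the rescaled margin $c\eta r^2$ from \eqref{reserve}.

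For $|u|\leq C_1$, use the disc itself. The term $\eta G_1$ costs at most $C\eta e^{t/20}$, which is less than $\eta h''/4$ for large $L$. The constants are chosen in the order $\mu,C_1,L,N,\ell$.

\emph{Step 4: normal form.} Near the crossing, $e^{-\eta h}=C|t|^ce^{\delta t}$ with $\delta=O(\eta)$. If $E=T$, the remaining potential is $O(|w|^3)$ modulo pluriharmonic functions, and we are done.

Otherwise, modulo such functions, it is $H+O(|z||w|^2+|w|^3)$, where $H$ is pluriharmonic in $w$ and $H(0,w)=0$. Subtract $H\beta(z/\rho')\beta_1(w)$, with $\beta_1$ supported near $0$. The metric on $E$ changes only where $\beta_1$ is nonconstant. There the vertical radial direction stays positive as $\rho'\to0$. The other remainder is negligible, and Lemma \ref{slow} removes it.
\end{proof}

\begin{prop}\label{convert}
Let $n\geq3$ and $E=T$. A conical point with weights $1$ and degree $a<2$ can be replaced, arbitrarily near that point, by a metric that is good outside finitely many sources.
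\end{prop}
\begin{proof}
Put $\zeta=\sum u_i^2$ and now let $E=\ker d\zeta$. Choose $a/2<\nu<1$, and define a smooth $\chi$ by $(x\chi')'=(1+x)^{\nu-1}$ and $\chi(0)=0$. Then $\phi_0=\chi(|\zeta|^2)$ is positively curved, and $\log\chi'(|\zeta|^2)$ is strictly superharmonic in $\zeta$. The potential
\begin{equation}\label{outer}
\chi(|\zeta|^2+\ep|u|^4)=\phi_0+\ep\Psi_0+O(\ep^2),\qquad \Psi_0=\chi'(|\zeta|^2)|u|^4,
\end{equation}
is a good profile with slope greater than $2\nu$. By Lemma \ref{insert}, it suffices to modify it on a fixed ball.

For large $R_0$, $\Psi_0$ is $E$-good on $|u|\geq R_0$. Use $\xi$ where $\zeta\neq0$. Where $\zeta=0$ use $v=\bar u$: the factor $\chi'$ contributes $c|u|^4$, and the cone contributes $O(1)$.

Choose a radial strictly plurisubharmonic $\psi$ that equals $c|t|e^{t/4}$ near $0$, where $t=\log|u|^2$, and equals $|u|^4-\ep'|u|^3$ for $|u|\geq R_0/2$. Put $\Psi=\chi'(|\zeta|^2)\psi$. For small $\ep'$, patch it with $\Psi_0$ on $2R_0\leq|u|\leq3R_0$. The direction $\xi$ is positive for $E$ on $0<|u|\leq r_0$ and on $R_0/2\leq|u|\leq2R_0$.

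We claim that $\phi_0+\ep\Psi$ is good on $0<|u|\leq r_0$ for every $\ep>0$, if $r_0$ is small. Along a disc in a fiber of $\zeta$, its metric is proportional to $dd^c\Psi+A|d\zeta|^2$, with $A$ constant. By \eqref{gram}, the curvature is at least
\begin{equation}\label{lef}
R_\Psi(v,x)-|\nabla_vd\zeta(x)|^2/|d\zeta|^2,
\end{equation}
computed for $dd^c\Psi$ on $T$. The factor $\chi'$ gives a negligible error, so we compute with $\psi(t)$.

Normalize $|u|=\psi'=1$, and put $p=\psi''/\psi'$, which is close to $1/4$. Since $n\geq3$, there is a real unit vector $v$ orthogonal to $\re u$ and $\im u$. It lies in $E$. Decompose $x=x_1u+x_2v+x_3$ orthogonally. Differentiating along $u+\lambda v$ gives
\[
R_\psi(v,x)=-p'|x_1|^2+2(1-p)|x_2|^2+(1-p)|x_3|^2,
\]
and also $\nabla_vd\zeta(x)=2x_2$ and $|d\zeta|^2\geq4$. As $-p'\sim t^{-2}$ and $2(1-p)>1$, the form \eqref{lef} is positive. This proves the claim.

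Let $\theta=1$ on $S=\{r_0/2\leq|u|\leq R_0\}$, with support in $\{r_0/4<|u|<2R_0\}$. Multiply $\Psi$ by $1-L\theta|\zeta|^2\beta(\zeta/\rho)$. For small $\rho$, this preserves the positivity of $\xi$ just noted. On $S\cap\{\zeta=0\}$ it adds $L|d\zeta(v)|^2$ to the normalized curvature of $E$. For $v\in E$ we have $R(v,\xi)=R(\xi,v)$ there, since the fiber is K\"ahler. So for large $L$, Proposition \ref{pattern} applies on $\operatorname{int}S$ with $\sigma=\xi$.

For the resulting $\Psi$ and small $\ep$, the potential $\phi_0+\ep\Psi$ is good on $0<|u|\leq4R_0$ outside finitely many sources. This follows from the claim, the discussion after \eqref{source}, and Lemma \ref{thin}. The same lemma lets us restore the $O(\ep^2)$ term of \eqref{outer} by a cutoff. Finally, the origin is conical of degree $1/4$, and Lemma \ref{cap} removes it.
\end{proof}

\section{The extension theorem}

Assume the hypotheses of Theorem \ref{ext}. Every change in this section is made by a continuous potential with compact support in $M\setminus Z$.

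\subsection{A tube of rational curves}

Parametrize the given curve $C$ by $z\in\PP^1$. Put $y=1/z$, and let $x_0$ be the point $y=0$. Write its normal bundle as $\bigoplus\mathcal O(b_i)$. Choose coordinates $x^0,\dots,x^{n-1}$ at $x_0$ with $x^0|_C=y$, such that the others define $C$ and are adapted to this splitting.

Consider deformations of the parametrization with $x^0=y+O(y^3)$ and $x^i=O(y^{b_i})$. Their deformation sheaf is an extension of $\mathcal O^{n-1}$ by $\mathcal O(-1)$, so they are unobstructed. For a small ball $B\subset\C^{n-1}$ they give a map $\Phi:\PP^1\times B\to M$ that embeds $\C\times B$ and satisfies
\begin{equation}\label{horn}
x^0\circ\Phi=A_0(w)y+O(y^2),\qquad x^i\circ\Phi=A_i(w)y^{b_i}+O(y^{b_i+1}).
\end{equation}
Here $A_0\neq0$, and the $A_i/A_0^{b_i}$ are coordinates on $B$. We use the weights $(1,b_1,\dots,b_{n-1})$ at $x_0$.

Choose a radial $q>0$ on $\C$ with $\log q$ strictly superharmonic and $q=|t|e^{t/4}$ near infinity, where $t=\log|y|^2$. Choose a radial $\phi_0$ of positive curvature and area $\int_Cg_0$, equal to $c_0\log|z|^2+c_1q$ near infinity. Both are obtained by extending concave functions of $t$. Consider
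\begin{equation}\label{tube}
\phi_0(z)+q(z)\Theta(w),\qquad dd^c\Theta>0.
\end{equation}
Along a curve $w=\mathrm{const}$, normalize $dd^c\Theta=I$. The Gram matrix then depends only on $z$ and the parameters $\Theta,\p\Theta$. When these parameters vanish, it is diagonal and positively curved. By compactness, and the estimate of Lemma \ref{slow} near infinity, there is $\ep_0>0$ such that $\p_z$ is a positive direction whenever
\[
|\Theta|+|\p\Theta|^2_{dd^c\Theta}<\ep_0.
\]
We call such a $\Theta$ \emph{small}.

A metric \emph{has a tube} if $x_0$ is conical of degree $1/4$ and its pullback by a map satisfying \eqref{horn} has potential \eqref{tube}, with $\Theta$ small and radial near $0$. Replacing $\Theta$ by another small function, equal to it outside a compact set, preserves goodness. By \eqref{horn} it also preserves conicality. For a function of $\log|w|^2$ we have $|\p\Theta|^2=\Theta'^2/\Theta''$. Thus radial changes sufficiently near $0$ with $\Theta''\geq\Theta'/2>0$ preserve smallness.

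\begin{lem}\label{start}
The metric $g_0$ can be changed to one that has a tube and is good outside $x_0$ and finitely many sources.
\end{lem}
\begin{proof}
Take $\Theta=\ep(|w|^2-|w|^4)$. Along $w=0$, the curvature of \eqref{tube} in unitary frames is
\[
K_1|v_zx_z|^2+K_2|v_zx_w+x_zv_w|^2+K_3\big(|v_w|^2|x_w|^2+|\langle v_w,x_w\rangle|^2\big),
\]
with all $K_i>0$. So the bisectional curvature is positive there.

Write $\Phi^*g_0=dd^c\varphi$ on $\C\times B$, with $\varphi-c_0\log|z|^2$ smooth and zero at $y=0$. Put $\psi=\phi_0+q\Theta-\varphi$. Apply Lemma \ref{well} to the logarithm of a cone potential, in the coordinates $x^i/(x^0)^{b_i}$. This gives a cone potential $P$ equal to $|x^0|^{1/2}(c_1+\Theta)$ near the axis. Near $x_0$, the functions $\psi$ and $|t|P$ differ by a negligible error. Join them by a cutoff in $w$. We obtain a bounded potential on a neighborhood of $C$, which Lemma \ref{well} extends.

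Now apply Proposition \ref{pattern} outside $Z$, a small ball about $x_0$ and a thinner tube. Use $\sigma=\xi$ near that ball, where $R(v,\xi)=R(\xi,v)>0$. Then apply Proposition \ref{convert}.
\end{proof}

\subsection{Removing a source}

\begin{prop}\label{remove}
For a metric as in Lemma \ref{start}, one source can be removed so that the metric still has a tube and is good outside $x_0$ and the other sources.
\end{prop}
\begin{proof}
\emph{Step 1: a ray in the tube.} Change $\Theta$ near $0$ to a constant plus a multiple of $|t|e^{5t}$, where $t=\log|w|^2$. The metric is temporarily singular along the central curve. Near $(z,w)=(0,0)$ we absorb the constant times $q$ into $\phi_0$.

Put $\hat w=w/z-e_1$ and $\mathcal U=\{|\hat w|<1/2\}$. Lemma \ref{well} gives a strictly plurisubharmonic $\pi_5(\hat w)$ that equals $|\hat w+e_1|^{10}$ for $|\hat w|\geq1/3$, and equals $|\hat w|^2-C<0$ for $|\hat w|\leq r_0$. Compose it with convex increasing functions that are affine on the negative axis and equal $x^{a/5}$ for $x\geq2^{-10}$. We obtain a smooth family $\pi_a$, $a\geq5$, with
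\[
\pi_a=\ep_a|\hat w|^2+c_a\quad(|\hat w|\leq r_0),\qquad |z|^{2a}\pi_a=|w|^{2a}\quad(|\hat w|\geq1/3).
\]

Use weights $1$, and a radius equal to $\log|z|^2$ on the first region and $\log|w|^2$ on the second. Apply Lemma \ref{slow}, with $E=\ker dz$, to the linear path from $|w|^{10}$ to $|z|^{10}\pi_5$. We keep the factor $q$, which only increases the curvature of $E$.

The resulting metric is good off the central curve. Outside $\mathcal U$ we have only changed $\Theta$ radially. In $\mathcal U$ the comparison applies along $\xi$, with margin $c|z|^2$ and error $O(|z|^3)$. This reasoning applies to any later path of this kind, performed close enough to the origin.

\emph{Step 2: a holomorphic connection.} Join the source to $(0,0)$ by an embedded arc $\iota:[0,1]\to M\setminus Z$ whose interior avoids the singular set. Let it begin along the real $z$-axis of the source and end along the real ray in $\{\hat w=0\}$. Choose a potential $\phi$ near the arc that agrees at its end with the tube potential.

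Define covectors $\vartheta,\eta$ along the arc by
\[
\ker\vartheta=(\iota')^\perp,\quad\vartheta(\iota')=1,\quad\eta(\iota')=0,\quad\eta=\p\phi\text{ on }\ker\vartheta.
\]
The triple $(\iota,\vartheta,\eta)$ extends holomorphically to small discs $D_0,D_1$ about the ends. There $\ker\vartheta=\ker dz$, and $\eta=0$ on $D_1$.

We use Mergelyan's theorem in the following form: a smooth map from $D_0\cup[0,1]\cup D_1$ to a complex manifold, holomorphic near the discs, can be approximated in every $C^k$ norm by maps holomorphic near this set (\cite[Theorem 3.2]{Fo}; see also \cite{FFW}). Apply it to our triple. We adapt the potential to the approximating triple at both ends.

At the source, $\phi$ is the model plus a pluriharmonic function. Pull back the model by a biholomorphism close to the identity, and change the pluriharmonic function slightly. We can thus arrange that the new curve is the axis, $\ker\vartheta=\ker dz$, and $\p\phi=\eta$ on this kernel. Patch on a fixed shell.

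At the other end, fix in advance a ball $B'\subset B$ so small that only the final ray, inside $\iota(D_1)$, meets its tube. The new curve projects to an embedded disc in $B'$, and $\ker\vartheta$ projects isomorphically to $TB'$. Any holomorphic covector along this disc is the differential of a holomorphic function. So there are small holomorphic functions $H,b$ on $B'$ such that, on $\ker\vartheta$,
\[
dH=\eta,\qquad dz'=0,\qquad\text{where }z'=e^{-H/c_0}z+b.
\]
Normalize $z'(\iota(1))=0$. Choose coordinates $w'(w)$ close to $w$ in which the curve is $w'=z'e_1$. Replace $\phi(z,w)$ by
\[
\phi(z',w')+2\re H,
\]
and join the two by a cutoff in $w$ near $\p B'$. Their logarithmic terms at infinity differ by $O(|y|)$. So the estimate of Lemma \ref{slow} applies uniformly near infinity, and patching applies on the compact remainder. The coordinates $(z',w')$ again satisfy \eqref{horn}; we drop the primes.

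\emph{Step 3: orthogonality.} Let $\Gamma$ be the new holomorphic curve. Choose coordinates $(\lambda,w)$ near the arc with $\Gamma=\{w=0\}$ and $\ker d\lambda=\ker\vartheta$ on $\Gamma$. Put $a(\lambda)=(\eta-\p\phi)(\p_w)$. It vanishes on fixed neighborhoods of the ends.

Along $[0,1]$, both $a$ and $a_{\bar\lambda}=-\phi_{w\bar\lambda}$ tend smoothly to zero as the approximation improves. We may therefore add a $C^4$-small function with the same $2$-jet along the arc as $2\re(a\cdot w)$. After this, $a=O((\im\lambda)^2)$.

Apply Lemma \ref{arc} to the path that first adds $-L\beta(\re\lambda)((\im\lambda)^2+|w|^2)^2$ and then adds $2\re(a\cdot w)$. Here $\beta=1$ except very near the ends, where it vanishes. The first term adds nonnegative bisectional curvature along the arc. For large $L$, it makes the curvature positive on $\{\beta=1\}$ throughout the second part of the path.

Now $\p_w\phi$ is holomorphic along $\Gamma$ near the arc. Thus $T|_\Gamma=T\Gamma\oplus\ker\vartheta$ is an orthogonal holomorphic splitting. Shrink $\Gamma$ to a Jordan domain containing $[0,1]$ on which both summands are positively curved, away from the two ends.

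\emph{Step 4: shrinking the normal directions.} Near $\Gamma\setminus\{1\}$ choose a smooth $N=|w|^2_{h(\lambda)}+O(|w|^3)$, with $h$ conformal to the normal metric. Require $N=|w|^2$ in the coordinates of the source, and $N=|\hat w|^2$ near the other end.

Choose $f_0$ so that $Ne^{-f_0}$ induces the normal metric, and equals the $w$-dependent term of the model near each end. Locally,
\[
dd^c\phi=dd^c\big(\phi_0(\lambda)+Ne^{-f_0}\big)+O(|w|),
\]
where $\phi_0$ now denotes the potential on $\Gamma$. The last term vanishes near both ends. We extend functions on $\Gamma$ by a smooth retraction that equals $\lambda+O(|w|^2)$ and is given by $z$ near the ends.

Choose a subharmonic $F_1$ on $\Gamma$ with $0\leq F_1\leq1/2$, zero near both ends, and strictly subharmonic outside two small discs in the model regions. Choose a smooth $F$ on $\Gamma\setminus\{1\}$ such that
\begin{itemize}
\item $\Delta F\geq\Delta F_1$, and $F<0$ near $\p\Gamma$;
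\item $F>5$ and $dF\neq0$ near $0$;
\item $F=-m\log|z|^2+\mathrm{const}$ near $1$, with $m>0$.
\end{itemize}
For example, take $F=L(\tilde G-\ep)+F_1$, where $\tilde G$ is a regularized maximum of the Green function with pole $1$ and $-2\log|z|^2-C$.

Fix a small $\delta_1(n)>0$. Let $\chi$ be smooth and convex, zero on $(-\infty,0]$ and affine on $[u_*,\infty)$, where $u_*>F$ near $0$. Require $\chi'\leq\delta_1$, $\chi''>0$ on $(0,u_*)$, and $\chi''\geq\delta_1/2$ on $[1,2]$.

Let $\widetilde\min$ be a smooth nondecreasing concave regularization of the minimum. It is at most the minimum, commutes with translations, and is exact when its arguments differ by at least $1$. For a large parameter $\tau$, replace $Ne^{-f_0}$ by $Ne^{-f}$, where
\begin{equation}\label{valley}
s=-\tau^{-1}\log N,\quad u=\widetilde\min(s-1+F_1,F),\quad f=\theta f_0+\tau\chi(u).
\end{equation}
Here $\theta=1-\beta_1\beta_2(s)$. The cutoff $\beta_1$ equals $1$ on a small disc $|z|\leq\rho$ at the source and is supported in a slightly larger one. The function $\beta_2$ increases from $0$ to $1$ on $[2,3]$. The change is supported in $\{F\geq0,\ s\geq1/2\}$. The new potential is smooth along $\Gamma\setminus\{1\}$, including the source. We check goodness in three regions.

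(a) \emph{The region $|z|\leq\rho$, $1\leq s\leq3$ at the source.} Here $u=s-1$ and $f_0=-\delta t-c\log|t|+\mathrm{const}$, with $|t|\leq3\tau$. Let primes denote derivatives along $\xi/5$, except on $\chi$. Choose $\delta_0\ll\delta_1$ and $\rho$ small. For large $\tau$,
\[
f''\geq\theta c/t^2+\big(\chi''-C\delta\,1_{[2,3]}(s)\big)/\tau\geq\theta c/t^2+\chi''/(2\tau)\geq c'/\tau^2.
\]
The normal Gram matrix is $e^{-f}\mathcal G$. The difference $\mathcal G-I$ is a polynomial without constant term in the first two derivatives of $f$ with respect to $t$ and $\log|w|^2$. Its coefficients are bounded and invariant. Hence $\mathcal G$ is close to $I$, and
\[
|\mathcal G'|^2+|\mathcal G''|\leq C\big(\theta|t|^{-3}+1_{[2,3]}(\tau^{-1}t^{-2}+\tau^{-2})+\tau^{-2}(\chi''^2+|\chi'''|)+\tau^{-3}\big).
\]
Since $|\chi'''|\leq C\sqrt{\chi''}$, this is a small fraction of $f''$.

Perturb the direction by $\varrho\tau^{-3}\p_z$, with $\varrho=e^{t/10}$, as after \eqref{source}. The comparison has margin $c'\varrho^2\tau^{-6}$ and error $O(|w|/\varrho)$. It applies because $|w|/\varrho^3\leq|w|^{2/5}\leq e^{-\tau/5}$.

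(b) \emph{The remaining points over a compact subset of $\Gamma\setminus\{1\}$.} Use discs $\mu\mapsto(\lambda+\mu,e^{\nu\mu}w)$, in the model coordinates near the ends. Choose $\nu=O(\tau)$ so that $s_\mu=(F-F_1)_\lambda$. The two arguments of $\widetilde\min$ then have the same first derivative. Therefore $f_{\mu\bar\mu}=\tau\mathcal A+O(1)$, where
\[
\mathcal A=\chi''|F_\lambda|^2+\chi'\big(u_s(F_1)_{\lambda\bar\lambda}+(1-u_s)F_{\lambda\bar\lambda}\big)\geq0.
\]
Write the normal Gram matrix as $e^{-f}\mathcal G$ and put $\varsigma=\chi'u_s\geq0$. Along these discs, the $2$-jet of $\mathcal G$ converges uniformly to that of
\[
(1+\varsigma)\big(h+\varsigma\,|\langle\cdot,w\rangle_h|^2/|w|_h^2\big).
\]
The normalized normal curvature is thus $\tau\mathcal A+\mathcal B+o(1)$, with $\mathcal B$ continuous in $(\lambda,s,[w])$. These parameters range over a compact set, since the formulas are independent of $s$ for large $s$. It suffices to show that $\mathcal B>0$ where $\mathcal A=0$.

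On the closure of $\{\theta\neq1\}$ we have $\mathcal A>0$. Where $u\leq0$, $\mathcal B$ is the original normal curvature. At any other zero of $\mathcal A$,
\[
\Delta F_1=(1-u_s)\Delta F=\chi''|F_\lambda|^2=0.
\]
We are then in a model region, where $h=I$. Moreover, $\chi''=0$ implies $\chi'''=0$, and $u_s=1$ implies $u_{ss}=0$. It follows that $\varsigma_\mu=\varsigma_{\mu\bar\mu}=0$, so $\mathcal B=(f_0)_{\lambda\bar\lambda}>0$.

Finally, $e^f\leq CN^{-\delta_1}$. The error in the comparison is $O(\tau^C|w|^{1-2\delta_1})$, which tends to zero exponentially.

(c) \emph{The region near $1$, where $F_1=0$ and $F\geq u_*+3$.} Put $t=\log|z|^2$. The normal potential is $qe^{k(t)}|\hat w|^2e^{-\tau\chi(u)}$, with $-k''\geq c/t^2$. Where $s\leq F$, its dependence on $\hat w$ does not involve $F$. The normal curvature along $\xi$ is then at least $-k''$.

Where $s\geq F-1$, the function $\chi$ is affine. The normal Gram matrix has the form
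\[
q\,e^{k-\tau\chi'F}\,\mathcal G(e^{\tau F}\hat w\otimes\bar{\hat w}),
\]
with the argument of $\mathcal G$ bounded for fixed $\tau$. Use the disc $(e^\mu z,e^{-\tau F'\mu}\hat w)$. Along it, this argument has zero first derivative, and its second derivative is a bounded multiple of $F''(t)$. Thus
\begin{equation}\label{flux}
\text{normal curvature}\geq-k''-C_\tau|F''|.
\end{equation}
At present $F''=0$. The comparison has margin $c|z|^2$ and error $O(\tau^Ce^{-\tau/2}|z|^3)$. So the metric is good for large $\tau$, which we now fix.

\emph{Step 5: restoring the tube.} Much closer to the origin, perform the path $|z|^{2a}\pi_a$, $5\leq a\leq a_1$, retaining the factor $e^{-\tau\chi(u)}$. By \eqref{path}, the new normal coefficient $e^k$, which includes $\ep_a$, satisfies $-k''\geq c/t^2$ and $\int|k''|\,dt\geq(a_1-5)/2$.

Take $a_1$ large. We can then change $F'$ monotonically from $-m$ to $0$, with $|F''|\leq|k''|/(2C_\tau)$. By \eqref{flux} and the comparison, goodness is preserved if this is done close enough to the origin.

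After $F$ becomes constant, the factor multiplying $q$ is conical, with a smooth cone potential on $\mathcal U$. A linear path returns that cone potential to $|w|^{2a_1}$. A sufficiently thin tube now has the form \eqref{tube} again, with $\Theta$ radial. Change $\Theta'$ to a multiple of $|w|^2$ near $0$, keeping $\Theta''\geq\Theta'/2$. This removes the singularity along the central curve and leaves $x_0$ conical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Apply Lemma \ref{start}, and remove the sources one at a time by Proposition \ref{remove}. Then remove $x_0$ by Lemma \ref{cap}.
\end{proof}

\section{Prescribing the Gauduchon class}

Suppose that $\mu_L(T,\gamma)>0$. By \cite{LZZ}, $M$ is projective and rationally connected. In particular $h^{2,0}=0$, so Gauduchon classes are numerical curve classes. The function $\mu_L$ is concave and finite on the open Gauduchon cone, hence continuous.

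\subsection{Curves with positive restricted tangent bundle}

The variational choice of $L$ below follows Lehmann and Xiao \cite{LX}. The use of Frobenius to produce free curves of higher genus is due to Jovinelly, Lehmann and Riedl \cite{JLR}, and the smoothing of combs follows \cite[II.7]{Ko}.

\begin{lem}\label{ample}
There are maps $f_0:B\to M$ from smooth projective curves, with $f_0^*T$ ample, whose classes span rays arbitrarily close to that of $\gamma$.
\end{lem}
\begin{proof}
The pseudoeffective divisor classes $L$ with $\gamma\cdot L=1$ form a compact set. Maximize the volume on it. The volume is $C^1$ on the big cone \cite{BFJ}, so after scaling $L$ we have $d\vol_L=n\gamma$.

Fujita approximation gives a modification $\pi:\tilde M\to M$ and an ample rational class $A$, with $\pi^*L-A$ pseudoeffective and $A^n$ arbitrarily close to $\vol(L)$. For a nef class $N$ on any higher model, Siu's inequality gives
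\[
\vol(L-s\pi_*N)\geq\vol(A-sN)\geq A^n-nsA^{n-1}\cdot N.
\]
See \cite[2.2.15 and 11.4.4]{La} for these two results. Normalize $\gamma\cdot\pi_*N=1$, choose $s$ small, and then choose $A$. We obtain, uniformly in $N$,
\[
A^{n-1}\cdot N\geq(1-\ep)\,\gamma\cdot\pi_*N.
\]
For nef $N$ on $M$, the inequality $\vol(L+sN)\geq(A+sN)^n$ gives the corresponding upper bound. Thus $\pi_*A^{n-1}$ is close to $\gamma$.

Fix an ample $H$ with $T\otimes H$ globally generated. A torsion-free quotient $\tilde Q$ of $\pi^*T$, of rank $r$, becomes a quotient bundle on a higher model. There $\det\tilde Q+rH$ is nef. If $Q$ is the corresponding quotient of $T$, then
\[
A^{n-1}\cdot\det\tilde Q\geq(1-\ep)\,\gamma\cdot\det Q-2\ep r\,\gamma\cdot H>0.
\]
By the Mehta--Ramanathan restriction theorem, $\pi^*T$ has positive minimal slope on a general complete intersection curve of high multiples of $A$. It is therefore ample on that curve.
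\end{proof}

Let $0\to\mathcal O\to W\to T\to0$ be the extension defined by $\alpha\in H^1(M,T^*)$.

\begin{lem}\label{free}
Let $f_0$ be as above and let $d$ be an integer. There are embeddings $f:B\to M$, avoiding any given finite union of curves, whose classes span rays arbitrarily close to that of $f_0$, and such that $H^1(f^*W\otimes\mathcal L^{-1})=0$ for all line bundles $\mathcal L$ of degree at most $d$.
\end{lem}
\begin{proof}
It suffices to obtain the vanishing for one $\mathcal L$ of sufficiently large degree. Spread out $B,M,f_0,\mathcal L$, and reduce to a finite field over which $f_0^*T$ is still ample. Precompose with a high power of Frobenius. The degrees of all quotient line bundles of the pulled back tangent bundle tend uniformly to infinity. By Serre duality, its $H^1$ vanishes, also after twisting by $\mathcal L^{-1}$.

The scheme of maps is therefore smooth over the base at this point. We obtain a map $f_1:B\to M$ over $\C$, with the same vanishing, whose class is a multiple of $[f_0]$.

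Attach $m=\deg\mathcal L+2g(B)$ very free rational curves $C_i$ to $f_1$, from a fixed bounded family. The bundle $W|_{C_i}$ is ample, since the extension does not split when $\alpha\cdot C_i\neq0$. Regard this comb as the central fiber of the blowup of $B\times\Delta$ at $m$ points. The map extends to nearby fibers because $H^1(T)=0$ on the comb.

The bundle $W\otimes\mathcal L^{-1}(\sum C_i)$ has no $H^1$ on the handle, and $H^1(W|_{C_i}(-2))=0$. So it has no $H^1$ on the central fiber, nor on nearby fibers. The teeth have negligible effect on the ray as the power of Frobenius grows. Since $n\geq3$, a general deformation is an embedding and avoids the given curves \cite[II.1.8 and II.3.7]{Ko}.
\end{proof}

\subsection{A proof of Theorem \ref{curves}}

An arbitrary metric on $T|_B$ need not come from a K\"ahler form in $\alpha$. We reduce the obstruction to a subbundle of rank two, and choose that subbundle so that the obstruction vanishes.

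Fix $f_0$ from Lemma \ref{ample} and an immersion $\iota:B\to\PP^2$. Put $E_1=\iota^*T\PP^2$ and $N_1=E_1/TB$. Embed $B$ in $M$ by Lemma \ref{free}, with $d>\deg N_1$. Let $H_1$ be the Fubini--Study metric on $E_1$, scaled so that $B$ has area $\alpha\cdot B$. It is positively curved. Choose a closed real form $g_1\in\alpha$, not necessarily positive, that agrees with $H_1$ on $TB$.

Since $H^1(N_1^*\otimes T)=0$, the inclusion of $TB$ extends to a holomorphic map $j:E_1\to T|_B$. These extensions form an affine space over $H^0(N_1^*\otimes T)$. For each of them,
\begin{equation}\label{obs}
(e,\bar v)\longmapsto g_1(je,\bar v)-H_1(e,\bar v),\qquad v\in TB,
\end{equation}
is a $(0,1)$-form with values in $N_1^*$.

Changing $j$ changes the class of \eqref{obs} by the connecting map $H^0(N_1^*\otimes T)\to H^1(N_1^*)$ of $W$. This map is surjective, because $H^1(N_1^*\otimes W)=0$. So we can make the class vanish. We may still vary $j$ by sections of the globally generated bundle $N_1^*\otimes W$. The normal bundle $N_B$ has rank at least two, so a general such $j$ embeds $E_1$ as a subbundle.

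Write \eqref{obs} as $\bar\p a$, and extend $a$ to a smooth section of $N_B^*$. Subtract from $g_1$ the complex Hessian of a real function that vanishes on $B$ and has $(1,0)$-differential $a$. This makes \eqref{obs} vanish. Functions vanishing to second order on $B$ change $g_1|_{T|_B}$ by arbitrary Hermitian forms on $N_B$. Hence we can arrange that $g_1|_{E_1}=H_1$, and then add $Lh_Q$. Here $h_Q$ is a positively curved metric on the ample bundle $Q=T|_B/E_1$, which exists since $B$ is a curve.

As $L\to\infty$, the Gram matrices in rescaled frames converge smoothly to $H_1\oplus h_Q$. Thus, for large $L$, $g_1$ is K\"ahler near $B$ and $TB$ is a positive direction. By the K\"ahler symmetry, $R(v,x)>0$ if either vector is tangent to $B$. Subtract from the potential a large multiple of the fourth power of the distance to $B$. This adds a nonnegative term to $R(v,x)$, which is positive if neither vector is tangent to $B$. The bisectional curvature is now positive along $B$.

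By Lemmas \ref{ample} and \ref{free}, the rays of such curves are dense in the open cone of Gauduchon classes with $\mu_L>0$. Choose finitely many disjoint ones whose cone contains $\mathcal K$ in its interior. Insert their germs of metrics into a K\"ahler metric in $\alpha$ by Lemma \ref{well}. \qed

\subsection{A proof of Theorem \ref{main}}

The implication $(2)\Rightarrow(1)$ is contained in \cite[Theorem 1.4]{LZZ}. For the converse, let $\mathcal K$ be a compact set of Gauduchon classes satisfying (1). Take the curves and the metric of Theorem \ref{curves}, and put $Z=\bigcup B_j$. Since $M$ is rationally connected and $n\geq3$, there is an embedded very free rational curve disjoint from $Z$ \cite[IV.3.9 and II.3.7]{Ko}. Theorem \ref{ext} gives a uniformly RC-positive $g\in\alpha$ with positive bisectional curvature near $Z$.

By \cite[Proposition 3.6]{LZZ}, a uniformly RC-positive metric has positive mean curvature with respect to some Hermitian metric. Pass to a Gauduchon metric in its conformal class. We obtain a strictly positive $\p\bar\p$-closed $(n-1,n-1)$-form $\Omega_0$ with $\sqrt{-1}F_g\wedge\Omega_0>0$.

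As in \cite{QSZ}, average the currents of integration over small deformations of $B_j$. The evaluation map is a submersion, so this gives a smooth closed semipositive form $\Omega_j$ of class $[B_j]$, supported near $B_j$. In particular $\sqrt{-1}F_g\wedge\Omega_j\geq0$.

For $\gamma\in\mathcal K$ and all small $\ep>0$, write $\gamma-\ep[\Omega_0]=\sum c_j[B_j]$ with $c_j\geq0$. The strictly positive form
\[
\ep\Omega_0+\sum c_j\Omega_j
\]
equals $\omega^{n-1}$ for a Hermitian metric $\omega$, by Michelsohn's lemma \cite{Mi}. This metric is Gauduchon, has class $\gamma$, and satisfies $\sqrt{-1}\Lambda_\omega F_g>0$. Finally, $d\omega^{n-1}=\ep\,d\Omega_0$. \qed

\begin{thebibliography}{99}
\bibitem{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, arXiv:1809.05703.
\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).
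\bibitem{FFW} J. E. Forn\ae ss, F. Forstneri\v c and E. F. Wold, \emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, arXiv:1802.03924.
\bibitem{Fo} F. Forstneri\v c, \emph{Holomorphic submersions from Stein manifolds}, Ann. Inst. Fourier 54 (2004).
\bibitem{JLR} E. Jovinelly, B. Lehmann and E. Riedl, \emph{Free curves and fundamental groups}, preprint, 2025.
\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem{LX} B. Lehmann and J. Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory 13 (2019).
\bibitem{LZZ} C. Li, C. Zhang and X. Zhang, \emph{Mean curvature positivity and rational connectedness}, arXiv:2112.00488.
\bibitem{Mi} M. L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982).
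\bibitem{QSZ} C. Qing, H. Sun and X. Zhou, \emph{Uniform RC-positivity of tangent bundles}, arXiv:2609.27556.
\bibitem{Ya} X. Yang, \emph{RC-positive metrics on rationally connected manifolds}, arXiv:1807.03510.
\bibitem{Zh} S. Zhang, \emph{Positive holomorphic sectional curvature on rational surfaces}, arXiv:2606.23333.
\end{thebibliography}

\end{document}
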